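\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\Quat}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ipr}[2]{\langle #1, #2 \rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Short Proof of the Sylvester-Gallai Theorem for Quaternions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite set of points is a Sylvester-Gallai (SG) configuration if no line
meets it in exactly two points. Elkies, Pretorius and Swanepoel (2006) proved
that over the quaternions such a set spans a flat of dimension at most three.
We prove their theorem in under a page. By measuring simplices on the unit
sphere instead of in an affine chart, we obtain a strict inequality from a
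single average, and need no equality case, general position argument or
scaling theorem. Separately, we give a short self-contained proof of the sharp
bound, dimension two, which is known through work of Dvir, Garg, Oliveira and
Solymosi (2018).
\end{abstract}

\section{Introduction}
Let $\D$ stand for the real numbers $\R$, the complex numbers $\C$ or the
quaternions $\Quat$, and write $\Proj^n(\D)$ for projective $n$-space
over~$\D$. A \emph{Sylvester-Gallai configuration} (SG configuration) is a
finite set $S\subset\Proj^n(\D)$ that meets no line in exactly two points.
Over $\R$ such a set is collinear, by Gallai's solution of a problem of
Sylvester (the history is told in \cite{BM}). Over $\C$ the nine flexes of a
smooth plane cubic give a non-collinear example. Answering a question of Serre
\cite{Serre}, Kelly \cite{Kelly} deduced from an inequality of Hirzebruch that
no higher dimension occurs.

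\begin{theorem}[Kelly]\label{kelly}
The flat spanned by an SG configuration in $\Proj^n(\C)$ has dimension at
most two.
\end{theorem}

Elkies, Pretorius and Swanepoel \cite{EPS} found an elementary proof, and
extended their method to obtain the theorem that is our subject.

\begin{theorem}[Elkies-Pretorius-Swanepoel]\label{main}
The flat spanned by an SG configuration in $\Proj^n(\Quat)$ has dimension at
most three.
\end{theorem}

They dualize, remove a hyperplane at infinity, and compare a simplex of least
volume with its neighbours. In dimension four the resulting inequalities have
a solution, so the comparison alone gives no contradiction. They therefore
determine the case of equality, and then exclude it by showing that a generic
hyperplane at infinity gives different volumes to different simplices.

Later work rests on scaling. Dvir, Saraf and Wigderson \cite{DSW} reproved
Theorem~\ref{kelly} by sharpening the design matrix method of Barak, Dvir,
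Wigderson and Yehudayoff \cite{BDWY}. Recently de Borbon and Panov \cite{dBP}
and Kroeker and Lund \cite{KL} have derived stronger incidence inequalities
over $\C$ by moving the points into (nearly) isotropic position. The
quaternions are covered by a theorem of Dvir, Garg, Oliveira and Solymosi
\cite[Theorem~1.6]{DGOS}, proved by scaling block matrices with the help of
Brascamp-Lieb theory. It says in particular that if finitely many
$\ell$-dimensional complex subspaces meet pairwise in~$0$, and the sum of any
two contains a third, then their span has dimension less than $4\ell$. A point
of $\Proj^n(\Quat)$ is a two-dimensional complex subspace of $\Quat^{n+1}$, so
the case $\ell=2$ yields a sharp form of Theorem~\ref{main}:

\begin{theorem}\label{sharp}
The flat spanned by an SG configuration in $\Proj^n(\Quat)$ has dimension at
most two.
\end{theorem}

Our purpose is a proof of Theorem~\ref{main} that needs only a minimum over a
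finite set, a row operation and an average over signs. The extremal simplex,
the neighbours with which it is compared, and the use of sign averages are all
due to \cite{EPS}. What is new is the quantity minimized. We normalize the
vertices of the dual simplex to have length one, rather than to lie in an
affine hyperplane. Their linear independence then makes the decisive
inequality strict, and the borderline case disappears.

Section~\ref{notation} fixes conventions, and Section~\ref{mainsection}
contains the whole proof of Theorem~\ref{main}. Section~\ref{sharpsection} is
an independent supplement, in which we adapt the method of \cite{BDWY,DSW} to
prove Theorem~\ref{sharp}, and with it Theorem~\ref{kelly}, without block
scaling. Neither proof uses any of the results quoted above.

\section{Notation and definitions}\label{notation}
Vectors in $\Quat^d$ are columns, with scalars acting on the right. A non-zero
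vector $v$ \emph{represents} the point $v\Quat$ of $\Proj^{d-1}(\Quat)$.
Linear forms are rows, with scalars acting on the left. We write $\norm{f}$
for the Euclidean length of a row $f$ regarded as an element of $\R^{4d}$, so
that $\norm{\alpha f}=\abs{\alpha}\,\norm{f}$ for $\alpha\in\Quat$.

The \emph{dual basis} of a basis $v_1,\dots,v_d$ consists of the rows
$f_1,\dots,f_d$ with $f_pv_q=\delta_{pq}$. If $v_p$ is changed to
$v_p\lambda$, then $f_p$ changes to $\lambda^{-1}f_p$ and the other rows stay
the same. We call the basis \emph{normalized} if $\norm{f_p}=1$ for all~$p$.

Let $\Delta(f_1,\dots,f_d)$ be the absolute value of the ordinary determinant
of the $\R$-linear map $x\mapsto(f_1x,\dots,f_dx)$ from $\R^{4d}$ to itself.
It is positive when the rows are independent. Adding to one row a linear
combination of the others composes this map with a shear, and so preserves
$\Delta$. Multiplying one row by $\lambda\in\Quat$ multiplies $\Delta$ by
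$\abs{\lambda}^4$, because $y\mapsto\lambda y$ scales all lengths in $\R^4$ by
$\abs{\lambda}$.

\section{Proof of Theorem~\ref{main}}\label{mainsection}
Passing to the flat spanned by the SG configuration $S$, we may assume that
$S$ spans $\Proj^{d-1}(\Quat)$. We must show that $d\leq4$.

Any $d$ independent points of $S$ are represented by a normalized basis, whose
vectors are unique up to scalars of norm one. The value of $\Delta$ on its
dual basis therefore depends only on the points, and we call it their
\emph{measure}. Since $S$ is finite, we can choose $d$ independent points of
least measure $V>0$. Let $v_1,\dots,v_d$ be a normalized basis representing
them, with dual basis $f_1,\dots,f_d$.

For $p<q$, choose a third point of $S$ on the line joining $v_p\Quat$ and
$v_q\Quat$. It is represented by $v_q+v_p\alpha_{pq}$ for some
$\alpha_{pq}\neq0$, and hence also by $v_p+v_q\alpha_{qp}$, where
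$\alpha_{qp}:=\alpha_{pq}^{-1}$.

\begin{lemma}\label{strict}
For every $p$ we have $\sum_{q\neq p}\abs{\alpha_{pq}}^2<4$.
\end{lemma}

This is all we need. Indeed
$\abs{\alpha_{pq}}^2+\abs{\alpha_{qp}}^2\geq2$, since the two terms have
product~$1$. Adding over all pairs gives
\[
d(d-1)\leq\sum_{p}\sum_{q\neq p}\abs{\alpha_{pq}}^2<4d,
\]
so that $d\leq4$.

\begin{proof}[Proof of Lemma~\ref{strict}]
Fix $p$, and let $A$ be any set of indices other than $p$. Replace $v_q$ by
$v_q+v_p\alpha_{pq}$ for each $q\in A$. The new vectors again form a basis and
represent points of $S$. Their dual basis is the old one with $f_p$ replaced
by
\[
g_A=f_p-\sum_{q\in A}\alpha_{pq}f_q,
\]
as one sees by evaluating these forms on the new vectors. This row operation
preserves $\Delta$. To normalize we divide $g_A$ by its length, so the new
points have measure $V/\norm{g_A}^4$. By minimality, $\norm{g_A}\leq1$.

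Now write
\[
g_A=m+\frac12\sum_{q\neq p}\pm\,\alpha_{pq}f_q,
\qquad\text{where}\quad
m=f_p-\frac12\sum_{q\neq p}\alpha_{pq}f_q,
\]
and the sign is minus exactly when $q\in A$. If we average $\norm{g_A}^2$ over
all $A$, the cross terms cancel, leaving
\begin{equation}\label{average}
\norm{m}^2+\frac14\sum_{q\neq p}\abs{\alpha_{pq}}^2\leq1.
\end{equation}
Finally $m\neq0$, because $mv_p=1$.
\end{proof}

Theorem~\ref{main} is thus proved. \qed

\bigskip
Inequality \eqref{average} shows where the saving comes from. In our notation,
the hyperplane at infinity of \cite{EPS} is a fixed vector $h$, and the size
of a row $f$ is taken there to be $\abs{fh}$. This is only a seminorm, and it
can vanish at $m$. It does so for the dodecahedral system of quaternions
described at the end of that paper, in which $d=5$ and
$\sum_{q\neq p}\alpha_{pq}=2$. A norm cannot vanish at $m$.

The proof also applies to an arbitrary finite set spanning
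$\Proj^{d-1}(\Quat)$, if we put $\alpha_{pq}=\alpha_{qp}=0$ whenever there is
no third point. It then shows that fewer than $2d$ of the $\binom d2$ lines
joining $d$ points of least measure contain a further point of the set.

\section{Proof of Theorem~\ref{sharp}}\label{sharpsection}
Again let $S$ span $\Proj^{d-1}(\Quat)$. This time let $v_1,\dots,v_N$
represent all the points of $S$, where we may assume $N\geq3$. By a
\emph{triple} we mean a set $T$ of three indices whose points are collinear.
Give $T$ the weight $w_T=1/(k-2)$, where $k$ is the number of points of $S$ on
its line. Since $S$ is an SG configuration,
\begin{equation}\label{weights}
\sum_{T\ni p,q}w_T=1\quad(p\neq q),
\qquad\text{and hence}\qquad
\sum_{T\ni p}w_T=\frac{N-1}{2}.
\end{equation}
For each triple choose a relation $\sum_{p\in T}v_pa_{Tp}=0$ with non-zero
coefficients, and put
\[
s_{Tp}=\frac{\abs{a_{Tp}}^2}{\sum_{q\in T}\abs{a_{Tq}}^2}\in(0,1).
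\]

\begin{lemma}\label{balance}
The representatives and relations can be chosen so that
$\sum_{T\ni p}w_T\bigl(s_{Tp}-\frac13\bigr)=0$ for every $p$.
\end{lemma}

We first deduce the theorem. Let $f$ be a linear form, and put $x_p=fv_p$. For
a triple $T=\{p,q,r\}$ we have $x_pa_{Tp}=-x_qa_{Tq}-x_ra_{Tr}$, so the
triangle and Cauchy-Schwarz inequalities give
\[
\abs{x_q}^2+\abs{x_r}^2\geq\frac{s_{Tp}}{1-s_{Tp}}\,\abs{x_p}^2.
\]
Multiply by $w_T$ and add over the triples containing $p$. The function
$s/(1-s)$ is convex on $(0,1)$ and equals $1/2$ at $s=1/3$. Thus
\eqref{weights}, Lemma~\ref{balance} and Jensen's inequality yield
$\sum_{q\neq p}\abs{x_q}^2\geq\frac{N-1}{4}\abs{x_p}^2$. For
$x=(x_1,\dots,x_N)$ this says that
\begin{equation}\label{spread}
\abs{x_p}^2\leq\frac{4}{N+3}\,\norm{x}^2\qquad\text{for all $p$.}
\end{equation}

As $f$ varies, $x$ ranges over a real subspace of $\Quat^N=\R^{4N}$ of
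dimension $4d$. Let $\pi$ be the orthogonal projection onto this subspace, and
let $e$ be one of the $4N$ standard unit vectors. The vector $x=\pi e$ has the
real coordinate $\ipr{\pi e}{e}=\norm{x}^2$, so \eqref{spread} gives
$\ipr{\pi e}{e}\leq4/(N+3)$. Adding over $e$, we find
\[
4d=\operatorname{tr}\pi\leq\frac{16N}{N+3}<16,
\]
that is, $d\leq3$.

\begin{proof}[Proof of Lemma~\ref{balance}]
As is usual in matrix scaling (see \cite{RS}), we minimize a potential. For
$t\in\R^N$, multiply each $v_p$ by $\exp(-t_p/2)$ and each $a_{Tp}$ by
$\exp(t_p/2)$. The relations remain valid. Let $s_{Tp}(t)$ be the new value of
$s_{Tp}$, and set
\begin{align*}
\Phi(t)&=-\frac13\sum_Tw_T\sum_{p\in T}\log s_{Tp}(t)\\
&=\sum_Tw_T\Bigl(\log\sum_{p\in T}\abs{a_{Tp}}^2\exp(t_p)
   -\frac13\sum_{p\in T}t_p\Bigr)+\text{constant}.
\end{align*}
Every term $-\log s_{Tp}(t)$ is positive. On the set where
$\Phi(t)\leq\Phi(0)$ these terms are therefore bounded, and so are their
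differences. As any two indices lie in a triple, all the differences $t_p-t_q$
are bounded on this set. Since $\Phi$ is continuous and depends only on these
differences, it attains a minimum on $\R^N$. At that point
\[
0=\frac{\partial\Phi}{\partial t_p}
 =\sum_{T\ni p}w_T\Bigl(s_{Tp}(t)-\frac13\Bigr)
\]
for every $p$.
\end{proof}

This establishes Theorem~\ref{sharp}. \qed

\bigskip
The inclusion $\Proj^n(\C)\subset\Proj^n(\Quat)$ preserves the dimension of
the span of any set of points. Hence Theorem~\ref{sharp} contains
Theorem~\ref{kelly}, and the flexes of a cubic show that it cannot be
improved. They also attain the bound $d\leq4N/(N+3)$ found above, which over
$\C$ is already known (see \cite[Theorem~1.3]{KL} and the references given
there).

The last dimension has cost us a continuous minimization over the entire
configuration, whereas Section~\ref{mainsection} looked only at the edges of
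one simplex. Is there an extremal choice from a finite set that proves
Theorem~\ref{sharp} as directly?

\end{document}
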